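\documentclass[number,sort&compress]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Positive hypergraphs and their Levi graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Sidorenko states that, for odd $r$, an $r$-uniform hypergraph is positive exactly when its Levi graph is. We give a short elementary proof, in which a triangular system of equations replaces the decomposition theorem for symmetric tensors. The original statement is false for certain disconnected hypergraphs. We determine all the exceptions and prove the theorem in every other case. For its main application, the non-positivity of the $1$-subdivision of $K_{r,r}$, we replace an extremal construction and an asymptotic count by one exact evaluation.
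\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} $H$ is a finite $r$-uniform hypergraph, with repeated edges allowed. We write $V(H)$ and $E(H)$ for its vertices and edges, and put ${\rm v}(H):=|V(H)|$ and $[n]:=\{1,\ldots,n\}$. Let $\F_r^{sym}$ consist of the functions $h:[0,1]^r\to\RR$ that are symmetric, bounded and measurable. We call $H$ \emph{positive} if the density
\[
  t_H(h) := \int \prod_{\{v_1,\ldots,v_r\}\in E(H)}
  h(x_{v_1},\ldots,x_{v_r}) \prod_{v\in V(H)} dx_v
\]
is nonnegative for every $h\in\F_r^{sym}$. Graphs are the case $r=2$. Camarena, Cs\'oka, Hubai, Lippner, and Lov\'asz \cite{CCHLL} conjectured that every positive graph arises by gluing two copies of a graph along an independent set.

The \emph{Levi graph} $L(H)$ has vertex set $V(H)\sqcup E(H)$, with $v$ joined to $e$ whenever $v\in e$. The main theorem of Sidorenko \cite[Theorem~1.2]{Sid} asserts that, for odd $r\geq3$, an $r$-graph $H$ is positive if and only if $L(H)$ is. It was later used in \cite{CLS,CLV} to find hypergraphs that are not common or not Sidorenko.

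The theorem is stated in \cite{Sid}, and quoted in \cite{CLS,CLV}, with no connectivity assumption, and in that generality it needs a correction. The argument passes to the components of a positive graph \cite[proof of Theorem~1.1]{Sid}, and these need not be positive. Define the \emph{multiplicity} of a component of $H$ as the number of components isomorphic to it. Call $H$ \emph{exceptional} if it has two non-isomorphic components, both of odd multiplicity, whose Levi graphs are isomorphic. We prove

\begin{theorem}\label{th:main}
Let $H$ be an $r$-graph, where $r\geq3$ is odd. If $H$ is positive, then so is $L(H)$. The converse holds whenever $H$ is connected and, more generally, whenever $H$ is not exceptional.
\end{theorem}

This is all of the unrestricted statement that is true:

\begin{proposition}\label{th:sharp}
Let $r\geq3$ be odd.
\begin{itemize}
\item[\rm(a)] There is a non-positive $r$-graph whose Levi graph is positive.
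\item[\rm(b)] No exceptional $r$-graph is positive.
\end{itemize}
\end{proposition}

The proof in \cite{Sid} is the only earlier one we know. It approximates $h$ in $L_1$ by a step function and writes the resulting symmetric tensor as a combination of $r$th powers, using a real version of \cite[Lemma~4.2]{CGLM}. It then applies a separate theorem on asymmetric functions. We work instead with weights on the subsets of a finite set. For these no decomposition theorem is needed: the required matrix is the membership matrix of points and subsets, with its columns rescaled one at a time. We keep from \cite{Sid} the easy implication, the use of odd roots to absorb signs, and the two ways of symmetrizing, which become two identities for finite matrices.

The longest argument in \cite{Sid} concerns the \emph{grid} $H_r$. This is the $r$-graph on $[r]^2$ whose edges, called \emph{lines}, are the $r$ rows and the $r$ columns.

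\begin{proposition}[{\cite[Proposition~1.5]{Sid}}]\label{th:grid}
If $r\geq3$ is odd, then $H_r$ is not positive.
\end{proposition}

The original proof classifies the homomorphic images of $H_r$ in linear hypergraphs, invokes a construction of F\"uredi and Ruszink\'o \cite{FR}, and counts homomorphisms into a box product asymptotically. Ours needs none of these steps. We exhibit weights $0,\pm1$ on $r^4$ points for which the weighted count equals $-2(r!)^2$. Since $H_r$ is connected and its Levi graph is the $1$-subdivision of $K_{r,r}$, we recover

\begin{corollary}[\cite{Sid}]
If $r\geq3$ is odd, then the $1$-subdivision of $K_{r,r}$ is not positive.
\end{corollary}

The proofs are self-contained, except that Proposition~\ref{th:sharp}(b), on which nothing else depends, uses a theorem from \cite{CLV}.

\section{Proofs}

A \emph{weighting} of a nonempty finite set $X$ is any function $w:2^X\to\RR$. Put
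\[
  \hom(H,w) := \sum_{\varphi:V(H)\to X}\ \prod_{e\in E(H)} w(\varphi(e)).
\]
When $H$ is a graph, only the symmetric matrix $M(x,y)=w(\{x,y\})$ matters, and we also write $\hom(H,M)$. We begin with the standard sampling argument (see \cite{Lovasz}).

\begin{lemma}\label{th:finite}
An $r$-graph $H$ is positive if and only if $\hom(H,w)\geq0$ for all weightings $w$.
\end{lemma}

\begin{proof}[\bf{Proof}]
If $w$ is a weighting of $[n]$, then $\hom(H,w)=n^{{\rm v}(H)}t_H(h)$, where $h(x_1,\ldots,x_r)=w(\{\lceil nx_1\rceil,\ldots,\lceil nx_r\rceil\})$ almost everywhere. Conversely, given $h$, take independent uniform points $z_1,\ldots,z_n\in[0,1]$. Give each $r$-set $\{i_1,\ldots,i_r\}\subseteq[n]$ the weight $h(z_{i_1},\ldots,z_{i_r})$, and all other sets weight $0$. Each injective $\varphi$ contributes $t_H(h)$ in expectation, so $\mathbb{E}\hom(H,w)=n^{{\rm v}(H)}\bigl(t_H(h)+O(1/n)\bigr)$.
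\end{proof}

\begin{proof}[\bf{Proof of Theorem~\ref{th:main} for connected $H$}]
For any $H$, connected or not, and any $f\in\F_2^{sym}$, integrating out the variables indexed by $E(H)$ gives $t_{L(H)}(f)=t_H(h)$ with $h(x_1,\ldots,x_r)=\int\prod_i f(x_i,y)\,dy$. This proves the first assertion.

Now let $H$ be connected and not positive, and take a weighting $w$ of a set $X$ with $\hom(H,w)<0$. Going from larger subsets of $X$ to smaller ones, choose real numbers $c(S)$ such that
\begin{equation}\label{eq:triangular}
  \sum_{A\subseteq S\subseteq X} c(S)^r = w(A)
  \qquad\text{for all } A\subseteq X .
\end{equation}
The equation for $A$ prescribes $c(A)^r$, and it has a real solution because $r$ is odd. (This is M\"obius inversion on $2^X$.) Let $Y=2^X$, and let $B$ be the $X\times Y$ matrix with $B(x,S)=c(S)$ if $x\in S$ and $B(x,S)=0$ otherwise. By \eqref{eq:triangular},
\begin{align*}
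  Z(B) &:= \sum_{\substack{\varphi:V(H)\to X\\ \psi:E(H)\to Y}}\
  \prod_{e\in E(H)}\,\prod_{v\in e} B(\varphi(v),\psi(e)) \\
  &\phantom{:}= \sum_{\varphi}\prod_{e\in E(H)}\,
  \sum_{S\supseteq\varphi(e)} c(S)^r
  \;=\; \hom(H,w) \;<\; 0 .
\end{align*}
Define $Z(B^{\T})$ by the same formula, with $X$ and $Y$ exchanged. Following \cite{Sid}, form two symmetric matrices, indexed by $X\sqcup Y$ and by $X\times Y$:
\[
  M_1=\begin{pmatrix}0&B\\ B^{\T}&0\end{pmatrix},
  \qquad
  M_2\bigl((x,y),(x',y')\bigr)=B(x,y')\,B(x',y).
\]
Then
\[
  \hom(L(H),M_1)=Z(B)+Z(B^{\T}),
  \qquad
  \hom(L(H),M_2)=Z(B)\,Z(B^{\T}).
\]
Indeed, since $L(H)$ is connected, a nonzero term of the first count sends one side of $L(H)$ into $X$ and the other into $Y$. The second count is the sum of $\prod_{e}\prod_{v\in e}B(x_v,y_e)B(x_e,y_v)$ over all the variables, and so it factors. The first count is negative if $Z(B^{\T})\leq0$, and the second is negative otherwise. Hence $L(H)$ is not positive.
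\end{proof}

Disconnected hypergraphs are handled by the next lemma. It is due to Camarena et al.\ \cite[Lemma~6]{CCHLL} for graphs, and its extension to $r$-graphs is noted in \cite[Lemma~4.5]{CLS}. We include a one-variable version of their argument.

\begin{lemma}\label{th:components}
Let $r\geq2$. If an $r$-graph $H$ has a non-positive component of odd multiplicity, then $H$ is not positive.
\end{lemma}

\begin{proof}[\bf{Proof}]
Let $K_1,\ldots,K_s$ be the components up to isomorphism, with multiplicities $m_1,\ldots,m_s$, where $K_1$ is the given one. Write $u_i=\hom(K_i,w)$, and choose a weighting $w$ of a set $X$ with $u_1<0$. Let $w_{k,l}$ be the disjoint union of $k$ copies of $w$ and $l$ single points of weight $1$, where sets meeting two parts have weight $0$. By connectivity, $\hom(K_i,w_{k,l})=ku_i+l$.

Replacing $w$ by some $w_{k,0}$, we may assume that $|X|\geq{\rm v}(H)$. Then the $u_i$ are distinct polynomials in the weights, since a monomial of $u_i$ whose sets cover the most points lists the edges of a copy of $K_i$. After a small perturbation of $w$, the numbers $u_i$ are therefore distinct, and still $u_1<0$. Now $P(z)=\prod_i(z+u_i)^{m_i}$ changes sign at $-u_1>0$. So for suitable positive integers $k$ and $l$,
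\[
  \hom(H,w_{k,l})=k^{m_1+\cdots+m_s}P(l/k)<0 . \qedhere
\]
\end{proof}

\begin{proof}[\bf{Proof of Theorem~\ref{th:main} in general}]
Let $H$ be neither exceptional nor positive. Densities multiply over components, so some component $K$ of odd multiplicity is not positive. By the connected case, $L(K)$ is not positive. As $H$ is not exceptional, every other type of component with Levi graph isomorphic to $L(K)$ has even multiplicity. Thus $L(K)$ has odd multiplicity in $L(H)$, and $L(H)$ is not positive by Lemma~\ref{th:components}.
\end{proof}

\begin{proof}[\bf{Proof of Proposition~\ref{th:sharp}}]
(a) Let $Q$ be the $r$-graph on $[r]^r$ whose edges are the $r^r$ axis-parallel lines. Let $Q^*$ be its dual: the vertices are the lines, and the $r$ lines through each point form an edge. Both $r$-graphs are connected, and $L(Q)\cong L(Q^*)$. (For $r=3$ this is the Gray graph, whose two sides are well known to be inequivalent; see \cite{Bouwer}.)

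Call two vertices adjacent if some edge contains both. Two non-adjacent vertices of $Q$ have at most two common neighbors. In $Q^*$, two parallel lines of a coordinate plane are non-adjacent and have $r\geq3$ common neighbors. So $Q\not\cong Q^*$. Also, $Q$ is not positive, as $t_Q(-1)=(-1)^{r^r}=-1$. By Lemma~\ref{th:components}, $H=Q\sqcup Q^*$ is not positive. But $t_{L(H)}(f)=t_{L(Q)}(f)^2\geq0$ for all $f\in\F_2^{sym}$.

(b) Let $K\not\cong K'$ be components that make $H$ exceptional. An isomorphism between the connected bipartite graphs $L(K)$ and $L(K')$ cannot map $V(K)$ onto $V(K')$, so it maps $V(K)$ onto $E(K')$. Hence all degrees in $L(K)$ equal $r$. Conlon, Lee, and Versteegen \cite[Theorem~1.2]{CLV} proved, without using \cite{Sid}, that every connected positive graph has a vertex of even degree. So $L(K)$ is not positive. Then neither is $K$, by Theorem~\ref{th:main}, nor $H$, by Lemma~\ref{th:components}.
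\end{proof}

The cancellation in the last proof is the familiar one which shows that even and odd Latin squares of odd order $r\geq3$ are equally numerous (compare \cite{AT}).

\begin{proof}[\bf{Proof of Proposition~\ref{th:grid}}]
Write $V=V(H_r)$ and $E=E(H_r)$. Put $\varepsilon(\ell)=1$ if $\ell$ is a row and $\varepsilon(\ell)=-1$ if $\ell$ is a column. Define a weighting of $V\times V$ by
\[
  w\bigl(\{(v,\sigma(v)): v\in\ell\}\bigr)=\varepsilon(\ell)\sgn\sigma
\]
for each line $\ell$ and each permutation $\sigma$ of $\ell$, with weight $0$ on all other sets.

An \emph{endomorphism} of $H_r$ is a map $\varphi:V\to V$ that sends every line onto a line, and so induces a map $E\to E$. Order each line by its non-constant coordinate. Then bijections between lines have signs, and we put $s(\varphi)=\prod_{e\in E}\sgn(\varphi|_e)$. A map $(\varphi,\psi):V\to V\times V$ contributes to $\hom(H_r,w)$ exactly when $\varphi$ and $\psi$ are endomorphisms inducing the same $\alpha:E\to E$. The image of $e$ then has weight $\varepsilon(\alpha(e))\sgn(\varphi|_e)\sgn(\psi|_e)$. Therefore
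\begin{equation}\label{eq:squares}
  \hom(H_r,w)=\sum_{\alpha:E\to E} D(\alpha)^2\prod_{e\in E}\varepsilon(\alpha(e)),
  \qquad
  D(\alpha):=\sum_{\varphi\text{ inducing }\alpha}s(\varphi).
\end{equation}

Suppose that $\alpha$ sends two rows to the same line. Precomposition with the exchange of these rows permutes the endomorphisms inducing $\alpha$. It interchanges two row factors of $s(\varphi)$ and negates all $r$ column factors. Since $r$ is odd, $D(\alpha)=0$. The same applies to two columns.

So if $D(\alpha)\neq0$, the rows have $r\geq3$ distinct images, two of which must be parallel. The image of each column meets both, and hence is perpendicular to them. Thus $\alpha$ maps the columns bijectively onto one parallel class, and likewise the rows onto the other. There are $2(r!)^2$ such maps $\alpha$. Each is induced by exactly one endomorphism, as a point is the intersection of its row and its column. Each therefore contributes $(-1)^r=-1$ to \eqref{eq:squares}, and $\hom(H_r,w)=-2(r!)^2<0$.
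\end{proof}

\section{Concluding remarks}

An exceptional $r$-graph has at least two $r$-regular components, so the correction has a narrow scope. The applications in \cite{Sid}, to grids and to set-inclusion graphs, involve only connected hypergraphs and are unaffected.

\medskip

In the proof of Theorem~\ref{th:main}, the matrices $M_1$ and $M_2$ depend only on $w$ and $r$, while the choice between them depends on $H$. In general, no single symmetric matrix $M$ gives $\hom(L(H),M)$ the same sign as $\hom(H,w)$ for all connected $r$-graphs $H$. Indeed, the proof of Proposition~\ref{th:sharp}(a) yields a weighting $w$ with $\hom(Q,w)\hom(Q^*,w)<0$, although $L(Q)\cong L(Q^*)$.

\end{document}
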